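# Learning-Augmented Power Management: The Optimal Trade-off for Every Device and the Sharp Additive Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniadis, Coester, Eliáš, Polak and Simon gave an algorithm for dynamic power management with expected cost at most $(1+\varepsilon)\Phi+O(\frac\beta\varepsilon\log\frac1\varepsilon)$. Here $\Phi$ is a function of the offline optimum and the prediction error, and $\beta$ is the largest wake-up cost. We improve both terms. For every device we give a parameter-free algorithm whose leading term is optimal for that device. Unless the device is plain ski rental, this term is strictly better than $\Phi$, and the factor $1+\varepsilon$ can be removed. For the benchmark $(1+\varepsilon)\Phi$, we show that the optimal worst-case additive term is $(\kappa+o(1))\beta/\varepsilon$, with an explicit constant $\kappa\approx0.0051$.

## 1. Introduction

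### The problem

A *device* has states $0,\dots,k$, where $k\ge1$, with power rates $\alpha_0>\dots>\alpha_k\ge0$ and wake-up costs $0=\beta_0<\dots<\beta_k=\beta$. An instance is a finite sequence of idle periods. At the start of period $i$ the algorithm receives a prediction $\tau_i\ge0$ of its unknown length $\ell_i$. It starts in state $0$ and may move to deeper states. It pays the rate of its current state while the period lasts, and the wake-up cost of its final state when the period ends.

The adversary is oblivious, and the number of periods is not announced. Write $\mathrm{ALG}$ for the expected cost, and put
$$\mathrm{opt}(\ell)=\min_j(\beta_j+\alpha_j\ell),\qquad v(\tau,\ell)=\big(\mathrm{opt}(\ell),\ \alpha_0|\tau-\ell|\big),\qquad (\mathrm{OPT},\eta)=\sum_i v(\tau_i,\ell_i).$$
A pair $(\rho,\mu)$ with $\mu\ge0$ is *feasible* for the device if some algorithm always satisfies $\mathrm{ALG}\le\rho\,\mathrm{OPT}+\mu\eta$. The *unit device* has $k=1$, $\alpha_0=\beta=1$ and $\alpha_1=0$. It models repeated ski rental.

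### Previous results

Let $\rho_\infty=e/(e-1)$. This is the optimal competitive ratio without predictions for ski rental [2], and it is achievable on every device [3]. For $\rho\in[1,\rho_\infty]$ let
$$\mu(\rho)=\max\Big\{\frac{1-\rho(1-1/e)}{\ln2},\ \rho(1-T)e^{-T}\Big\},\quad\text{where } T\in[0,1],\ T^2e^{-T}=1-\frac1\rho .$$
The second term is the larger one up to $\tilde\rho\approx1.1596$, and the first is larger afterwards. Put $\tilde\mu=\mu(\tilde\rho)\approx0.3852$ and
$$\Phi(V)=\min_{1\le\rho\le\rho_\infty}\big(\rho V_1+\mu(\rho)V_2\big).$$

Antoniadis et al. [1] proved that every pair $(\rho,\mu(\rho))$ is feasible on every device, and that $\mu(\rho)$ is optimal on the unit device. Their main theorem on power management [1, Theorem 5] gives, for each $\varepsilon>0$, an algorithm with
$$\mathrm{ALG}\le(1+\varepsilon)\,\Phi(\mathrm{OPT},\eta)+O\Big(\frac\beta\varepsilon\log\frac1\varepsilon\Big).\tag{1}$$

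To my knowledge, (1) is still the best known guarantee in this model. Later work treats single-period trade-offs [4, 5], distributional predictions [6], and non-additive transition costs without predictions [7]. Device-optimal algorithms without predictions were given in [3].

### New results

For a given device define
$$\Psi(V)=\inf\{\langle x,V\rangle: x\text{ is feasible for the device}\}\le\Phi(V).$$
Both $\Psi$ and $\Phi$ are nondecreasing, concave and positively homogeneous on $\mathbb R_+^2$. Hence they are superadditive.

**Theorem 1 (optimal on every device).**

(a) Every device has an algorithm, with no tuning parameter, such that
$$\mathrm{ALG}\le\Psi(\mathrm{OPT},\eta)+O\Big(\sqrt{\beta\min\{\mathrm{OPT},\eta\}}+\beta\Big).$$
The implied constant is absolute.

(b) Let $y>0$ and $\gamma<\Psi(1,y)$. For every algorithm and every constant $C$, some instance has $\eta\le y\,\mathrm{OPT}$ and $\mathrm{ALG}>\gamma\,\mathrm{OPT}+C$.

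So one algorithm attains the optimal asymptotic ratio $\Psi(1,y)$ at every error level $y$. It also has cost at most $(1+\varepsilon)\Psi+O(\beta/\varepsilon)$ for all $\varepsilon\in(0,1]$ simultaneously.

Call a state *redundant* if $(\beta_j,\alpha_j)$ is not a vertex of the lower convex hull of these points. Call a device *plain* if deleting its redundant states leaves the unit device, up to scaling.

**Theorem 2 (a strictly better leading term).** For every device that is not plain there are constants $c>0$ and $C$ such that
$$\Psi(V)-V_1\le(1-c)\big(\Phi(V)-V_1\big)\qquad\text{for all }V\in\mathbb R_+^2,$$
and the algorithm of Theorem 1 satisfies
$$\mathrm{ALG}-\mathrm{OPT}\le(1-c/2)\big(\Phi(\mathrm{OPT},\eta)-\mathrm{OPT}\big)+C .$$
In particular, $\mathrm{ALG}\le\Phi(\mathrm{OPT},\eta)+C$.

The gain can be arbitrarily large. Section 4 gives devices with $\Psi(1,y)\le1+4y/k$, whereas $\Phi(1,y)=1+y-o(y)$ as $y\to0$.

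Throughout, $X$ denotes an exponential random variable of mean $1$. Define
$$\sigma^2=\mathbb E\Big[\big(\tilde\mu\,|X-\ln2|-(\rho_\infty-\tilde\rho)\min\{X,1\}\big)^2\Big]\approx0.0817,\qquad\kappa=\frac{\sigma^2}{16}.$$

**Theorem 3 (the sharp additive term).** Let $0<\varepsilon\le1$. Every device has an algorithm with
$$\mathrm{ALG}\le(1+\varepsilon)\,\Phi(\mathrm{OPT},\eta)+\beta\Big(\frac\kappa\varepsilon+O\big(\log^2\tfrac2\varepsilon\big)\Big),$$
where the implied constant is absolute. On the unit device, any guarantee $\mathrm{ALG}\le(1+\varepsilon)\Phi(\mathrm{OPT},\eta)+C$ has $C\ge\kappa/\varepsilon-3/2$.

Consequently, a guarantee $\Phi+O(1)$ is possible exactly on the devices that are not plain. The square root in Theorem 1 cannot be improved in general either, since an error term $o(\sqrt{\mathrm{OPT}})$ would give $C=o(1/\varepsilon)$.

Theorem 1 uses the feasible pairs and their one-period strategies, which depend only on the device. I make no claim about the time needed to compute them. The algorithm of Theorem 3 is explicit.

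## 2. Schedules

Let $r:[0,\beta]\to[\alpha_k,\alpha_0]$ be the lower convex envelope of the points $(\beta_j,\alpha_j)$. Delete the redundant states, which changes neither $r$ nor $\mathrm{opt}$. Put
$$w_j=\beta_j-\beta_{j-1},\qquad t_j=\frac{w_j}{\alpha_{j-1}-\alpha_j}.$$
Then $t_1<\dots<t_k$, and $r$ has slope $-1/t_j$ on $[\beta_{j-1},\beta_j]$.

A *schedule* is a nondecreasing function $b:[0,\infty)\to[0,\beta]$. Its cost is
$$c_b(\ell)=b(\ell)+\int_0^\ell r(b(t))\,dt .$$
Schedules are the prudent strategies of [3]. We allow state changes at, or immediately after, any instant. To implement $b$, draw $U$ uniformly from $(0,1]$. At time $t$ use the deepest state $j$ with $\beta_{j-1}+Uw_j\le b(t)$, or state $0$ if there is none. The expected cost is $c_b(\ell)$.

Conversely, given any randomized one-period strategy, let $b(t)$ be the expected wake-up cost of its state at time $t$. By Jensen's inequality the strategy costs at least $c_b(\ell)$.

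Call a function $g$ *achievable* if $c_b\le g$ for some schedule $b$. Then $x$ is feasible if and only if $\langle x,v(\tau,\cdot)\rangle$ is achievable for every $\tau$.

The schedules form a compact convex set in the topology of pointwise convergence. The map $b\mapsto c_b(\ell)$ is convex. It is also continuous, because Riemann sums of the bounded monotone integrand converge uniformly in $b$. Hence the set of feasible pairs is closed and convex.

Every feasible pair has $\rho\ge1$, and $(1,1)$ and $(\rho_\infty,0)$ are feasible. Therefore
$$\Psi(V)=\min_{x\in K}\langle x,V\rangle,\qquad K=\{\text{feasible pairs}\}\cap([1,2]\times[0,1]).$$

For the unit device we write schedules as $F$, so that $c_F(\ell)=F(\ell)+\int_0^\ell(1-F)$. We also write $o(\ell)=\min\{\ell,1\}$.

The next lemma refines the decomposition used in [1, 3]. Unlike the reduction in [1], it needs no monotonicity in the prediction.

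**Lemma 4.** Let $F_1,\dots,F_k$ be arbitrary unit schedules and let $b(t)=\sum_jw_jF_j(t/t_j)$. Then
$$c_b(\ell)\le\alpha_k\ell+\sum_jw_j\,c_{F_j}(\ell/t_j)-G(\ell),$$
where $G=0$ if $k=1$, and otherwise
$$G(\ell)=\Big(\frac1{t_1}-\frac1{t_2}\Big)\int_0^\ell\min\big\{w_1(1-F_1(t/t_1)),\ w_2F_2(t/t_2)\big\}\,dt\ \ge0 .$$

*Proof.* By the greedy solution of fractional knapsack,
$$\alpha_0-r(b(t))=\max\Big\{\sum_j z_j/t_j:\ 0\le z_j\le w_j,\ \sum_jz_j=b(t)\Big\}.$$
Take $z_j=w_jF_j(t/t_j)$ and move as much mass as possible from $z_2$ to $z_1$. Integrate the resulting bound on $r(b(t))$, using $\sum_j w_j/t_j=\alpha_0-\alpha_k$. ∎

We always give component $j$ the prediction $\tau/t_j$, and use the identities
$$\mathrm{opt}(\ell)=\alpha_k\ell+\sum_jw_j\,o(\ell/t_j),\qquad\sum_jw_j\Big|\frac\tau{t_j}-\frac\ell{t_j}\Big|=(\alpha_0-\alpha_k)|\tau-\ell|.\tag{2}$$

We quote two facts about the unit device with prediction $s$ from [1, Theorems 1 and 8 and Section 2.1].

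* **(A)** The function $\rho\,o(\ell)+\mu(\rho)|s-\ell|$ is achievable. The schedule that achieves it has $F(0)=s(\rho-1)/(1-s)$ with $s<1$, or $F(0)=\min\{1,\mu(\rho)s\}$. In particular, $F(0)\ge\min\{1,(\rho-1)s\}$ when $\rho\le\tilde\rho$.
* **(B)** If $s<1$ and $(1-s)e^{s-1}>2-2/\rho$, then $\rho\,o(\ell)+\big(\rho e^{s-1}-\frac{\rho-1}{1-s}\big)|s-\ell|$ is achievable.

## 3. Proof of Theorem 1

### 3.1 A game with a fixed charge for switching

Fix $S>0$. Vectors $v_1,v_2,\ldots\in\mathbb R_+^2$ are chosen obliviously and arrive one at a time. After seeing $v_n$, a player picks $x_n\in K$. The player pays $\langle x_n,v_n\rangle$, plus $S$ if $n\geq2$ and $x_n\ne x_{n-1}$. Let $V=\sum_n v_n$.

We use a tree of learners, as in algorithmic chaining [8], with projected gradient descent [9] at each node. Only one coordinate of $V$ will be bounded. Capping each node's probability slightly below $1$ keeps the other coordinate out of the switching cost.

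**Lemma 5.** Given $\Lambda\ge S$ and $i\in\{1,2\}$, there is a randomized player whose expected cost is at most $\Psi(V)+12\sqrt{S\Lambda}$ whenever $V_i\le\Lambda$.

*Proof.* We treat $i=1$. For $i=2$, exchange the coordinates and place the grid in $[0,1]$.

Let $\gamma=\sqrt{S/\Lambda}$ and $H=\lceil\log_2(1/\gamma)\rceil$. For $m=1,\dots,2^H$ put $\rho_m=1+m2^{-H}$. Among the points of $K$ with first coordinate at most $\rho_m$, let $x[m]$ have the least second coordinate, and call that coordinate $\mu_m$.

In a step with vector $(a,a')$, define the loss
$$u_m=\rho_ma+\mu_ma'\ge\langle x[m],(a,a')\rangle .$$
Since $\mu_m$ is nonincreasing in $m$,
$$u_{m'}-u_m\le(m'-m)2^{-H}a\qquad(m<m').\tag{3}$$
Rounding up the first coordinate of a minimizer for $\Psi(V)$ shows that some $m$ has total loss at most $\Psi(V)+2^{-H}\Lambda\le\Psi(V)+\sqrt{S\Lambda}$.

Place the indices $m$ in order at the leaves of a complete binary tree. For $0\le d<H$ let $\gamma_d=2^{d/2}\gamma/3\le1/3$. A node at depth $d$ stores a number $q\in[0,1-\gamma_d]$, initially $0$, which is its probability of choosing its left child.

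In each step we compute charges from the leaves upward. Leaf $m$ has charge $u_m$. If a node's children have charges $y_L$ and $y_R$, put $\delta=y_L-y_R$. The node replaces $q$ by $q'$ and receives charge $y$, where
$$q'=\operatorname{proj}_{[0,1-\gamma_d]}(q-\gamma_d\delta/S),\qquad y=y_R+q'\delta+S|q'-q| .$$

Each node defines a distribution on the leaves below it. In one step, this distribution moves in total variation by at most $|q'-q|$, plus $q'$ times the movement of the left child's distribution, plus $1-q'$ times that of the right child's. By induction, $y$ is at least the expected leaf loss under the new distribution plus $S$ times the movement.

The player keeps a random leaf $m$ with the root's distribution, couples successive steps maximally, and plays $x[m]$. Its expected cost is at most the total charge of the root.

*One step.* We claim that at depth $d$
$$\min u_m\le y\le\max u_m+2^{-d}a,\tag{4}$$
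where $m$ ranges over the leaves below the node. This holds at the leaves. Suppose it holds for both children. The lower bound is then immediate, and (3) gives
$$-\delta\le\tfrac32\,2^{-d}a .\tag{5}$$
If $\delta\ge0$, then $y\le y_R+(q'+\gamma_d)\delta\le y_L$. If $\delta<0$, then $y\le y_R+\gamma_d|\delta|\le y_R+2^{-d-1}a$. In both cases (4) follows.

*All steps.* Fix a node at depth $d$. Let $Y,Y_L,Y_R$ be the total charges of the node and its children. By (5), the negative parts of its $\delta$'s sum to at most $W=\frac32 2^{-d}\Lambda$. So the total increase of $q$ is at most $\gamma_dW/S$. Since $q$ starts at $0$, its total decrease is no larger. Hence $S\sum|q'-q|\le2\gamma_dW$.

For every $p\in[0,1-\gamma_d]$, the projection satisfies
$$\frac{\gamma_d}S\,\delta\,(q'-p)\le(q-q')(q'-p)\le\frac{(q-p)^2-(q'-p)^2}2 .$$
Sum this over all steps, once with $p=0$ and once with $p=1-\gamma_d$. Using $Y_R-Y_L\le W$, we obtain
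$$Y\le\min\{Y_L,Y_R\}+\frac S{2\gamma_d}+3\gamma_dW=\min\{Y_L,Y_R\}+3\cdot2^{-d/2}\sqrt{S\Lambda}.$$
Apply this along the path to the best leaf. The lemma follows from $1+3/(1-2^{-1/2})<12$. ∎

**Lemma 6.** There is a player whose expected cost is always at most $\Psi(V)+O(\sqrt{S\min\{V_1,V_2\}}+S)$.

*Proof.* Use stages $\Lambda=S,2S,4S,\dots$. Each stage consists of a fresh run of Lemma 5 with $i=1$, followed by a fresh run with $i=2$. A run ends when the newly seen vector would push that run's sum in coordinate $i$ above $\Lambda$. This vector is passed to the next run. Runs may be empty.

If stage $\Lambda$ ends, then $V_1,V_2>\Lambda$. So the last stage has $\Lambda\le\max\{S,2\min\{V_1,V_2\}\}$. A run with vector sum $V'$ costs at most $\Psi(V')+12\sqrt{S\Lambda}+S$, including the switch into it. Sum over the runs and use the superadditivity of $\Psi$. ∎

### 3.2 From the game to power management

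For $x=(\rho,\mu)\in K$ and a prediction $\tau$, choose a schedule $b_{x,\tau}$ that achieves $g=\langle x,v(\tau,\cdot)\rangle$. Choose the constant schedule $\beta$ whenever it achieves $g$.

**Lemma 7.** The running cost $R(t)=\int_0^tr(b_{x,\tau})$ satisfies, for $0\le s\le t$,
$$R(t)-R(s)\le\rho\big(\mathrm{opt}(t)-\mathrm{opt}(s)\big)+\mu\alpha_0\big((t-\tau)^+-(s-\tau)^+\big)+3\beta .$$

*Proof.* We first show that
$$R(t)\le\rho\,\mathrm{opt}(t)+\mu\alpha_0(t-\tau)^++\beta .\tag{6}$$
This is clear for $t\ge\tau$, and it is clear for the constant schedule $\beta$.

Suppose it fails at some $t<\tau$. Since $R(t)\le g(t)$, we get $g(0)=\mu\alpha_0\tau>\beta$. For $\ell\ge t$ we have
$$g(\ell)\ge R(t)+\alpha_k(\ell-t)>\beta+\alpha_k\ell .$$
As $g$ is concave on $[0,t]$, the bound $g(\ell)\ge\beta+\alpha_k\ell$ holds there as well. So the constant schedule was chosen, a contradiction.

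The function $R$ is concave with $R(0)=0$, so $R(t)-R(s)\le R(t-s)$. Apply (6) at $t-s$, and use $\rho\le2$ together with
$$\mathrm{opt}(t-s)\le\beta+\alpha_k(t-s)\le\beta+\mathrm{opt}(t)-\mathrm{opt}(s),$$
$$(t-s-\tau)^+\le(t-\tau)^+-(s-\tau)^+ .\qquad∎$$

*Proof of Theorem 1(a).* Cut each period into slices of length $\beta/\alpha_0$. The last slice may be shorter, and a period of length $0$ is one slice. Give the slice from time $s$ to time $t$ the vector
$$\big(\mathrm{opt}(t)-\mathrm{opt}(s),\ \alpha_0((t-\tau)^+-(s-\tau)^+)\big).$$
Add $\alpha_0(\tau-\ell)^+$ to the second coordinate for the last slice. The vectors of a period then sum to $v(\tau,\ell)$.

Number all slices of the instance consecutively, and fix any $x_0\in K$. When slice $n$ ends, feed its vector $v_n$ to the player of Lemma 6 with $S=8\beta$, and obtain $x_n$. During slice $n$ the *target* is $b_{x_{n-1},\tau}(t)$. The algorithm follows the running maximum of the targets in the current period. This is a schedule, and it is constructed online.

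Call slice $n$ *bad* if $x_n\ne x_{n-1}$. By feasibility, a period with no bad slice costs at most $\sum\langle x_n,v_n\rangle$, summed over its slices.

Now consider a period with $j\ge1$ bad slices. Its wake-up cost is at most $\beta$, and each bad slice has running cost at most $\beta$. The other slices form at most $j+1$ intervals, on each of which Lemma 7 applies because $r$ is decreasing. So the period costs at most
$$\sum\langle x_n,v_n\rangle+\beta+j\beta+3(j+1)\beta\le\sum\langle x_n,v_n\rangle+8\beta j .$$
Hence $\mathrm{ALG}$ is at most the player's expected cost plus $8\beta$. Lemma 6 completes the proof. ∎

### 3.3 Proof of Theorem 1(b)

For a finitely supported distribution $\pi$ of lengths, let $B(\pi)=\min_b\mathbb E_\pi c_b$. If $B(\pi)\le\mathbb E_\pi g$ for all such $\pi$, then $g$ is achievable. Indeed, the minimax theorem gives a schedule with $c_b\le g$ on any finite set of lengths, and compactness gives one schedule for all lengths.

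Associate to each $(\tau,\pi)$ the point
$$\Big(B(\pi)-\gamma\,\mathbb E_\pi\mathrm{opt},\quad y\,\mathbb E_\pi\mathrm{opt}-\alpha_0\mathbb E_\pi|\tau-\ell|\Big).$$
Suppose the convex hull of these points misses the open positive quadrant. Then some nonzero $(a,\mu)\ge0$ has nonpositive inner product with all of them. The point mass at $\ell=\tau>0$ shows that $a>0$, so we may scale to $a=1$. By the previous paragraph, $(\gamma-\mu y,\mu)$ is feasible. This gives $\Psi(1,y)\le\gamma$, a contradiction.

So some finite mixture of pairs $(\tau,\pi)$ makes both coordinates positive. Draw $n$ periods independently from this mixture. Even an algorithm that is told $\pi$ pays at least $B(\pi)$ in expectation in that period. Hence $\mathbb E[\mathrm{ALG}-\gamma\,\mathrm{OPT}]\ge\omega n$ for some $\omega>0$.

By the law of large numbers, $\Pr[\eta>y\,\mathrm{OPT}]\to0$. All costs are $O(n)$, so such instances contribute only $o(n)$ to the expectation. For large $n$, some instance with $\eta\le y\,\mathrm{OPT}$ therefore has $\mathrm{ALG}-\gamma\,\mathrm{OPT}>C$. ∎

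## 4. Proof of Theorem 2

First suppose $\alpha_k>0$, and put $c=\alpha_k/\alpha_0$. Then $\alpha_k\ell\ge c\,\mathrm{opt}(\ell)$. By Lemma 4, (2) and (A), each pair $\big(1+(1-c)(\rho-1),\,(1-c)\mu(\rho)\big)$ is feasible. This gives the first assertion.

Now suppose $\alpha_k=0$ and $k\ge2$. Since $\mathrm{opt}(\ell)\le\min\{\alpha_0\ell,\beta\}$, a saving of $a\min\{\ell,a'\}$ with fixed $a,a'>0$ is at least a fixed positive multiple of $\mathrm{opt}(\ell)$. We improve every extreme point of the curve $(\rho,\mu(\rho))$.

**(i) Some pair $(\rho',0)$ with $\rho'<\rho_\infty$ is feasible.** In Lemma 4 take $F_j(t)=\min\{1,(e^t-1)/(e-1)\}$, whose cost is $\rho_\infty o$. The resulting ratio is at most $\rho_\infty$ everywhere. For $\ell\ge t_1$ it is at most $\rho_\infty-G(t_1)/\beta<\rho_\infty$.

Taking $F_j=\mathbf 1_{[1,\infty)}$ instead gives ratio $1$ for $\ell<t_1$ and at most $2$ everywhere. Mix in this second schedule with a small positive weight.

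**(ii) Some pair $(1,\mu')$ with $\mu'<1$ is feasible.** On the unit device with $\rho=1$, a prediction $s<1$ allows the error coefficient $e^{s-1}$, by (B). A prediction $s\ge1$ allows the coefficient $1/s$, by taking $F\equiv1$.

For every $\tau$, either $\tau/t_1\ge\sqrt{t_2/t_1}$ or $\tau/t_2\le\sqrt{t_1/t_2}$. So one of the first two components has a coefficient bounded away from $1$, and all coefficients are at most $1$. Apply Lemma 4.

**(iii) For $1<\rho\le\tilde\rho$ and $\mu=\mu(\rho)$, some pair $(\rho'',\mu)$ with $\rho''<\rho$ is feasible.** Fix a small $\omega>0$ with $\rho\ge1+2\omega$. Call a unit prediction $s$ *easy* if $(\rho-\omega)o(\ell)+\mu|s-\ell|$ is achievable.

If $\omega$ is small enough, every $s\le\omega$ is easy. Indeed, at $s=0$ the condition of (B) holds strictly, since $1/e>2-2/\tilde\rho$. The coefficient in (B) is then $1-\rho(1-1/e)\le\mu\ln2<\mu$. The claim follows by continuity in $(s,\rho)$.

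Every $s$ with $\mu s\ge1-\omega$ is also easy. Take $F=1-\omega$ on $[0,1)$ and $F=1$ afterwards. For $\ell<1$ the cost is $1-\omega+\omega\ell\le(\rho-\omega)\ell+\mu(s-\ell)$. For $\ell\ge1$ it is $1+\omega\le\rho-\omega$.

Now apply Lemma 4, using (A) on the components that are not easy. If some $\tau/t_j$ is easy, we save $\omega w_j\,o(\ell/t_j)$. Otherwise $F_2\ge(\rho-1)\omega$ by (A), and for $t\le\omega/6$,
$$F_1(t)\le c_{F_1}(t)\le\mu\tau/t_1+3t\le1-\omega/2 .$$
Then $G(\ell)\ge a\min\{\ell,\omega t_1/6\}$ with $a>0$ independent of $\tau$. In both cases we save a fixed positive multiple of $\mathrm{opt}(\ell)$, which proves (iii).

**Conclusion.** The function $\mu(\rho)$ is affine on $[\tilde\rho,\rho_\infty]$, so the minimum defining $\Phi$ is attained at a point covered by (i)–(iii). Hence the continuous function
$$y\mapsto\frac{\Psi(1,y)-1}{\Phi(1,y)-1}$$
is less than $1$ on $(0,\infty)$.

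As $y\to\infty$, its limit superior is at most $(\rho'-1)/(\rho_\infty-1)<1$. As $y\to0$, the minimizer for $\Phi(1,y)$ has $\rho\le1+y$, so $(\Phi(1,y)-1)/y\to1$. The limit superior at $0$ is therefore at most $\mu'<1$. So the supremum is less than $1$, and the first assertion follows by homogeneity.

By monotonicity and homogeneity, $\Phi(V)-V_1\ge(\Phi(1,1)-1)\min\{V_1,V_2\}$, and $\Phi(1,1)>1$. By the AM–GM inequality, the error term of Theorem 1 is at most $\frac c2(\Phi(\mathrm{OPT},\eta)-\mathrm{OPT})+O(\beta/c)$. This gives the second assertion. ∎

**Example.** Let $\alpha_j=1-j/k$ and $t_j=2^j$. Buy component $j$ at time $0$ if $t_j\le\tau$, and at time $2t_j$ otherwise. Its excess over its own optimum is zero unless $t_j$ lies between $\tau$ and $\ell$. In that case the excess is at most $\frac2k\min\{t_j,|\tau-\ell|\}$.

The largest such $j$ contributes at most $\frac2k|\tau-\ell|$. The others contribute at most the same amount in total, because $t_j=t_{j+1}-t_j$ telescopes. So $(1,4/k)$ is feasible.

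## 5. Proof of Theorem 3

It suffices to treat the unit device. Our unit algorithm computes each schedule from the past periods and the current prediction. Run one copy for each component $j$, on the data $(\tau_i/t_j,\ell_i/t_j)$, and combine the schedules by Lemma 4. By (2) and the superadditivity of $\Phi$, a unit guarantee $(1+\varepsilon)\Phi+C$ becomes $(1+\varepsilon)\Phi+\beta C$.

From now on $v=(o(\ell),|\tau-\ell|)$. Put
$$x^0=(\rho_\infty,0),\qquad x^1=(\tilde\rho,\tilde\mu),\qquad\Delta(v)=\langle x^1-x^0,v\rangle,$$
$$m=\mathbb E\,v(\ln2,X)=(1-1/e,\ \ln2).$$
By the definition of $\mu(\rho)$, every point $x$ of the curve $(\rho,\mu(\rho))$ has $\langle x,m\rangle\ge1$, with equality at $x^0$ and $x^1$. Thus $\Delta(v(\ln2,X))$ has mean $0$ and variance $\sigma^2$.

### 5.1 The lower bound

We use a stopped random walk, as in lower bounds for two experts [10]. The empty instance shows that $C\ge0$. So we may assume $a:=\sigma^2/(4\varepsilon)-3>0$, since otherwise $\kappa/\varepsilon\le3/4$.

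Let all predictions be $\ln2$, and let the lengths be independent copies of $X$. Put $Z_n=\sum_{i\le n}\Delta(v_i)$, and end the instance at the first time $N$ with $|Z_N|\ge a$. Then $\mathbb EN<\infty$.

Every schedule has
$$\mathbb E\,c_F(X)=\int_0^\infty e^{-t}F(t)\,dt+\int_0^\infty e^{-t}(1-F(t))\,dt=1 .$$
So every algorithm has expected total cost $\mathbb EN$. On the other hand,
$$\Phi(V)\le\min\{\langle x^0,V\rangle,\langle x^1,V\rangle\}=\tfrac12\langle x^0+x^1,V\rangle-\tfrac12|\Delta(V)| .$$
Wald's identity gives $\mathbb E\,\Phi(\mathrm{OPT},\eta)\le\mathbb EN-a/2$. Hence $C\ge a/2-\varepsilon\,\mathbb EN$.

An increment $Y$ of the walk satisfies $Y\ge-1$. It also satisfies
$$\Pr[Y>y+s]=e^{-s/\tilde\mu}\Pr[Y>y]\le e^{-s}\Pr[Y>y]\qquad(y\ge1,\ s\ge0).$$
Conditioning on the position before the last step gives $\Pr[|Z_N|>a+1+s]\le e^{-s}$. By Wald's second identity,
$$\sigma^2\,\mathbb EN=\mathbb EZ_N^2\le\mathbb E(a+1+X)^2\le(a+3)^2 .$$
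Therefore
$$C\ge\frac a2-\frac{\varepsilon(a+3)^2}{\sigma^2}=\frac{\sigma^2}{16\varepsilon}-\frac32 .\qquad∎$$

### 5.2 A second-order guarantee for one period

To match this constant, we construct schedules that save a multiple of $\Delta(v)^2$ at a price governed by $\sigma^2$. We start by perturbing the equalizing strategy of [2].

**Lemma 8.** Let $H\ge1$. Suppose $h:[0,\infty)\to\mathbb R$ is $H$-Lipschitz, $0\le h(0)\le H$ and $\mathbb Eh(X)\ge0$. Suppose also that $h$ is concave and nondecreasing on $[1,\infty)$. Then $\rho_\infty o+h/(20H)$ is achievable.

*Proof.* Replace $h$ by the smaller function $h-(\mathbb Eh(X))\rho_\infty o$. This preserves $h(0)$ and the conditions on $[1,\infty)$, and it makes $\mathbb Eh(X)=0$. The original mean was at most $2H$, so the new function is $5H$-Lipschitz.

Let $g=\rho_\infty o+h/(20H)$, so that $\mathbb Eg(X)=1$. Define
$$J(t)=\mathbb E\,g'(t+X)=\rho_\infty(1-e^{t-1})^++\frac{\mathbb E\,h'(t+X)}{20H}.$$
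The function $J$ is Lipschitz, $J-J'=g'$ almost everywhere, and $J(0)=\mathbb Eg(X)-g(0)=1-g(0)\le1$.

On $[1,\infty)$, $J$ is nonnegative and nonincreasing because $h'$ is. On $[0,1]$, the derivative of $\mathbb Eh'(t+X)$ is $\mathbb Eh'(t+X)-h'(t)\le10H$. So $J'\le-\rho_\infty/e+\frac12<0$ there.

Hence $F=1-J$ is a schedule. It has $c_F(0)=g(0)$ and $c_F'=J-J'=g'$, so $c_F=g$. ∎

**Lemma 9.** There are absolute constants $\theta_0\in(0,1)$ and $C_0>0$ with the following property. Put $\bar x=x^0+\theta_0(x^1-x^0)$. Let $0<\nu\le\frac12$, and let $x\in[0,2]\times[0,1]$ satisfy $\langle x,m\rangle\ge1$. Then for every $\tau$ there is a schedule $F$ such that
$$c_F(\ell)\le\langle\bar x,v\rangle+\theta_0\nu\Big[(\sigma^2+C_0\nu)\langle x,v\rangle-\Delta(v)^2\Big]$$
for every $\ell$ for which $v=v(\tau,\ell)$ has $\Delta(v)\le1/(2\nu)$.

*Proof.* Let $\varphi(\ell)$ be $3-4\ell$ clipped to $[-1,1]$. Define
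$$f(\ell)=\begin{cases}|\tau-\ell|&\text{if }\tau\le1,\\ |1-\ell|+(\tau-1)\varphi(\ell)&\text{if }1<\tau\le2,\\ 2(1-\ell)^+&\text{if }\tau>2.\end{cases}$$
In each case $-1\le f(\ell)\le|\tau-\ell|$ and $f(0)\in[0,2]$. Moreover $f$ is $5$-Lipschitz, and it is affine and nondecreasing on $[1,\infty)$. Put $\bar v=(o,f)\le v$ and $d=\Delta(\bar v)\ge-1$.

Expectations below are over $\ell=X$. Note that $\mathbb Ed=\tilde\mu(\mathbb Ef-\ln2)$. We claim that, for an absolute constant $C_0$,
$$\mathbb Ef\ge\ln2\qquad\text{and}\qquad\mathbb Ed-\nu\,\mathbb Ed^2\ge-\nu\sigma^2-C_0\nu^2.\tag{7}$$

*Case $\tau\le1$.* Here $\mathbb Ef=\tau-1+2e^{-\tau}$. This has minimum $\ln2$ at $\tau=\ln2$, and second derivative at least $2/e$. With $s=|\tau-\ln2|$ we get $\mathbb Ed\ge\tilde\mu s^2/e\ge s^2/8$.

The function $d$ differs from $\Delta(v(\ln2,\cdot))$ by at most $s$. So $\mathbb Ed^2\le(\sigma+s)^2\le\sigma^2+2s$. Now (7) follows from $s^2/8-2\nu s\ge-8\nu^2$.

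*Case $\tau>1$.* We have
$$\mathbb E|1-X|=2\,\mathbb E(1-X)^+=2/e>\ln2,\qquad\mathbb E\varphi(X)=1-4(e^{-1/2}-e^{-1})>0 .$$
So $\mathbb Ed\ge a_1$ and $\mathbb Ed^2\le a_2$ for absolute constants $a_1,a_2>0$. Now (7) follows from $a_1-\nu a_2\ge-a_2^2\nu^2/(4a_1)$.

Let $\psi(z)=z-\nu z^2$ for $z\le1/(2\nu)$, and let $\psi$ be constant afterwards. Then $\psi$ is concave and nondecreasing, it is $2$-Lipschitz on $[-1,\infty)$, and $\psi(z)\ge z-\nu z^2$ everywhere. Put
$$h=\psi(d)+\nu(\sigma^2+C_0\nu)\langle x,\bar v\rangle .$$
By (7), $\mathbb E\langle x,\bar v\rangle\ge\langle x,m\rangle\ge1$ and $\mathbb Eh\ge0$. Since $d(0)\in[0,1]$, we have $h(0)\ge0$. The properties of $f$ and $\psi$ give the remaining hypotheses of Lemma 8 with an absolute $H$.

Set $\theta_0=1/(20H)$. Then $\rho_\infty o+\theta_0h$ is achievable. Replacing $\bar v$ by $v$ can only increase $h$, which gives the stated bound. ∎

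The next lemma lets us ignore long periods at an exponentially small cost.

**Lemma 10.** Let $L\ge1$ and $\delta=1/(e^L-1)$. For every schedule $F$ there is a schedule $\hat F$ with
$$c_{\hat F}(\ell)\le c_F(\min\{\ell,L\})+\delta L\,o(\ell)\qquad\text{for all }\ell.$$

*Proof.* Let $F^+(t)=F(t)+\delta(e^t-1)$ and $\hat F=\min\{1,F^+\}$. Direct integration gives
$$F^+(\ell)+\int_0^\ell(1-F^+)=c_F(\ell)+\delta\ell,$$
which is nondecreasing in $\ell$.

The cost $c_{\hat F}$ equals this expression until $F^+$ reaches $1$. At that point it makes no larger a jump, and afterwards it is constant. So $c_{\hat F}(\ell)\le c_F(\ell)+\delta\ell$. Since $\hat F(L)=1$, the cost $c_{\hat F}$ is constant on $[L,\infty)$. Finally, $\min\{\ell,L\}\le L\,o(\ell)$. ∎

### 5.3 The potential

Set
$$L=3\ln\frac2\varepsilon,\qquad A=\frac{(1+\varepsilon)\sigma^2}{4\varepsilon},\qquad M=\frac{12L+6C_0/\sigma^2}{\theta_0}.$$
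For $V\in\mathbb R_+^2$ write $|V|=V_1+V_2$.

**The curved part of the trade-off.** The arc $\Gamma=\{(\rho,\mu(\rho)):1\le\rho\le\tilde\rho\}$ is parametrized by
$$\rho=\frac1{1-T^2e^{-T}},\qquad\mu=\rho(1-T)e^{-T},\qquad0\le T\le\tilde T\approx0.469 .$$
Differentiating gives $d\mu/d\rho=e^{-T}-1/T=-1/Q(T)$, where
$$Q(T)=\frac T{1-Te^{-T}}<2,\qquad Q'(T)=\frac{1-T^2e^{-T}}{(1-Te^{-T})^2}\ge1 .$$
So for $V_1>0$, the point $y(V)\in\Gamma$ that minimizes $\langle\cdot,V\rangle$ has parameter $Q^{-1}(\min\{V_2/V_1,Q(\tilde T)\})$. It is therefore a Lipschitz function of $V_2/|V|$. This gives an absolute $C_1$ such that, for $v\ge0$,
$$\|y(V+v)-y(V)\|_\infty\le C_1\frac{|v|}{|V+v|},\qquad\text{and}\qquad y(V)=x^1\text{ if }V_2\ge2V_1.\tag{8}$$

**The straight part of the trade-off.** We smooth $\min\{0,z\}$ by
$$q(z)=\min_{0\le\theta\le1}\Big\{\theta z-A\theta(1-\theta)+M\big(\theta\ln\theta+(1-\theta)\ln(1-\theta)\big)\Big\}.$$
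Clearly
$$\min\{0,z\}-A/4-M\le q(z)\le\min\{0,z\}.\tag{9}$$
The minimizer $\theta=\theta(z)\in(0,1)$ solves $z=A(1-2\theta)+M\ln\frac{1-\theta}\theta$. Hence
$$q'=\theta,\qquad-q''=\frac1{2A+M/(\theta(1-\theta))},\qquad\Big|\frac d{dz}\ln\big(\theta(1-\theta)\big)\Big|\le\frac1M .$$
In particular, $\theta(1-\theta)$ changes by a factor of at most $e<3$ when $z$ moves by at most $M$. Define
$$\xi=\frac{\theta(1-\theta)}2,\qquad\lambda=\frac1{4A+M/(3\xi)} .$$
Taylor's theorem gives
$$q(z+s)\ge q(z)+\theta s-\lambda s^2\qquad(|s|\le M).\tag{10}$$

**Combining the two parts.** Let
$$P(V)=\langle y(V),V\rangle+q(\Delta(V))-\Delta(V).$$
Since $q(z)\le z$, we have $P(V)\le\min_{x\in\Gamma}\langle x,V\rangle$. Since $q\le0$, we have $P(V)\le\langle x^1,V\rangle-\Delta(V)=\langle x^0,V\rangle$. Together these give $P\le\Phi$.

Given $V$, take $\theta,\xi,\lambda$ at $z=\Delta(V)$, and put
$$y=y(V),\qquad x=y+(1-\theta)(x^0-x^1).$$
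Then $x\in[1,\rho_\infty]\times[0,1]$ and $\langle x,m\rangle=\langle y,m\rangle\ge1$.

If $\tau,\ell\le L$, then $|\Delta(v)|\le L\le M$. By (10) and the minimality of $y(V)$,
$$P(V+v)-P(V)\ge\langle x,v\rangle-\lambda\Delta(v)^2-\langle y(V)-y(V+v),v\rangle .\tag{11}$$

**Lemma 11.** For every such $V$ and every $\tau\le L$, there is a schedule $F$ with
$$c_F(\ell)\le(1+\varepsilon)\big(\langle x,v\rangle-\lambda\Delta(v)^2\big)\qquad\text{for all }\ell\le L .$$

*Proof.* First coordinates increase along the polygonal path from $y$ through $\bar x$ to $x^0$. Let $x'$ be the point of this path with the same first coordinate as $x$. Since $\langle\bar x,m\rangle=\langle x^0,m\rangle=1$, we have $\langle x',m\rangle\le\langle y,m\rangle=\langle x,m\rangle$. Hence $x'\le x$ coordinatewise.

The first coordinate of $x$ is at distance at least $\min\{\theta,1-\theta\}(\rho_\infty-\tilde\rho)$ from those of both $y$ and $x^0$. Each segment of the path has horizontal length at most $\rho_\infty-1<2(\rho_\infty-\tilde\rho)$. So, on the segment that contains it, $x'$ gives weight at least $\xi$ to $\bar x$. Thus
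$$x'=\xi\bar x+(1-\xi)x'',$$
where $x''$ is a convex combination of $y$, $x^1$ and $x^0$, and is therefore feasible.

Put $\nu=(1+\varepsilon)\lambda/(\xi\theta_0)$. From $\lambda\le3\xi/M$ we get $\nu\le6/(M\theta_0)\le1/(2L)$. So Lemma 9 applies to every $\ell\le L$. Mix its schedule, with weight $\xi$, with a schedule for $x''$. The mixture satisfies
$$c_F(\ell)\le\langle x,v\rangle+(1+\varepsilon)\lambda\Big[(\sigma^2+C_0\nu)\langle x,v\rangle-\Delta(v)^2\Big].$$

From $\lambda\le1/(4A)$ we get $\nu\le\varepsilon/(\sigma^2\xi\theta_0)$. By the choice of $A$ and $M$,
$$(1+\varepsilon)(\sigma^2+C_0\nu)\le4A\varepsilon+\frac{M\varepsilon}{3\xi}=\frac\varepsilon\lambda .$$
Substituting this into the previous bound proves the lemma. ∎

### 5.4 The algorithm

Start with $V^0=(1,0)$. In period $i$, take the schedule of Lemma 11 for $V^{i-1}$ and the prediction $\min\{\tau_i,L\}$. Modify it by Lemma 10 and follow the result. After the period, put
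$$v_i=v(\min\{\tau_i,L\},\min\{\ell_i,L\}),\qquad V^i=V^{i-1}+v_i .$$
Truncation leaves the optimum unchanged and does not increase the error.

Let $E_i=\langle y(V^{i-1})-y(V^i),v_i\rangle$. Our choice of $L$ gives $\delta L\le\varepsilon^2$. So for an instance with $n$ periods, Lemmas 10 and 11 together with (11) yield
$$\mathrm{ALG}\le(1+\varepsilon)\Big(P(V^n)-P(V^0)+\sum_iE_i\Big)+\varepsilon^2\,\mathrm{OPT}.$$
Here $P(V^n)\le\Phi(V^n)\le\Phi(\mathrm{OPT},\eta)+2$. Since $\Delta(V^0)<0$, (9) gives $P(V^0)\ge-A/4-M$.

It remains to bound the terms $E_i$. By (8) and $|v_i|\le L+1$,
$$E_i\le C_1(L+1)\frac{|v_i|}{|V^i|}\le C_1(L+1)\ln\frac{|V^i|}{|V^{i-1}|}.$$
If $E_i\ne0$, then by (8) one of $V^{i-1},V^i$ has second coordinate less than twice its first. In that case $|V^i|\le3\,\mathrm{OPT}+L+4$. Telescoping up to the last such $i$ gives
$$\sum_iE_i\le C_1(L+1)\ln(3\,\mathrm{OPT}+L+4)\le\varepsilon^2\,\mathrm{OPT}+O(L^2).$$
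The last step uses $\ln w\le\ln a+w/a$ with $a=3C_1(L+1)/\varepsilon^2$.

Since $\mathrm{OPT}\le\Phi(\mathrm{OPT},\eta)$, we conclude that
$$\mathrm{ALG}\le(1+\varepsilon+3\varepsilon^2)\,\Phi(\mathrm{OPT},\eta)+\frac{(1+\varepsilon)^2\sigma^2}{16\varepsilon}+O(L^2).$$
Finally, run the algorithm with $\varepsilon/(1+3\varepsilon)$ in place of $\varepsilon$. The multiplicative factor becomes at most $1+\varepsilon$, and the additive term is $\kappa/\varepsilon+O(\log^2(2/\varepsilon))$. This proves Theorem 3. ∎
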